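\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde a}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\Jc}{J^{\mathrm{cusp}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A Sturm bound for fundamental Fourier coefficients]{A Sturm bound for the fundamental Fourier coefficients of Siegel cusp forms of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Siegel cusp form of degree $2$, weight $k$ and level one is determined by the Fourier coefficients $a(S)$ for which $4\det(S)$ is odd, squarefree and $O(k^{3+\eps})$. No exponent below $2$ is possible. We reach the exponent $2+\eps$ in two weaker statements: for primitive coefficients, and for fundamental coefficients up to a subspace of negligible dimension. The key step is a non-vanishing theorem for Jacobi cusp forms that is uniform in the weight and the index.
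\end{abstract}

\maketitle

\section{Introduction}

A Siegel cusp form $F\in S_k(\Sp_4(\Z))$ has an expansion
$$F(Z)=\sum_S a(F,S)e^{2\pi i\Tr(SZ)},\qquad S=[n,r,m]=\begin{pmatrix}n&r/2\\ r/2&m\end{pmatrix},$$
over positive definite integral binary quadratic forms. Put $D(S)=4\det(S)$. The form $S$ is \emph{primitive} if $\gcd(n,r,m)=1$, and \emph{fundamental} if $-D(S)$ is a fundamental discriminant, as it is when $D(S)$ is odd and squarefree.

Zagier \cite{zagier} proved that the primitive coefficients determine $F$. Saha \cite{saha} proved that if $F\neq0$, then $a(F,S)\ne0$ for infinitely many odd squarefree values of $D(S)$. Later work has counted these values. There are at least $X^{5/8-\eps}$ of them up to $X$ by Saha--Schmidt \cite{ss}, and at least $X^{1-\eps}$ by J\"a\"asaari--Lester--Saha \cite{jls}; see also Das--Sarkar \cite{ds}. Higher degrees and levels were treated by B\"ocherer--Das \cite{bd} and Anamby--Das \cite{ad2}.

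In these results $F$ is fixed and $X$ is large in terms of $F$. They do not say how many fundamental coefficients one must inspect to identify a form of weight $k$. For elliptic cusp forms of integral weight, the analogous question was studied by Anamby and Das \cite{ad1}. We prove the following uniform version of Saha's theorem.

\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $C$ with the following property. If $F\in S_k(\Sp_4(\Z))$ is non-zero and $X\ge Ck^{3+\eps}$, then $a(F,S)\neq0$ for some $S$ such that $D(S)$ is odd and squarefree and $X/\log X<D(S)\le X$.
\end{theorem}

The dimension of $S_k(\Sp_4(\Z))$ has order $k^3$, and there are $O(X^{3/2})$ classes of forms with $D(S)\le X$. So the exponent $3$ cannot be lowered below $2$. We expect that $2$ is the truth. We have not been able to prove this, but we do reach that exponent in two weaker statements.

\begin{theorem}\label{sharp}
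Let $\eps>0$.
\begin{enumerate}
\item A non-zero $F\in S_k(\Sp_4(\Z))$ has $a(F,S)\ne0$ for some primitive $S$ with $\Tr(S)\ll_\eps k^{1+\eps}$ and $D(S)\ll_\eps k^{2+\eps}$.
\item For $X\ge1$, the forms $F\in S_k(\Sp_4(\Z))$ such that $a(F,S)=0$ whenever $D(S)\le X$ is odd and squarefree make up a space of dimension $O_\eps(k^{5+\eps}/X)$.
\end{enumerate}
\end{theorem}

Part (1) is Zagier's theorem with the best possible exponent. By part (2), the fundamental coefficients with $D(S)\le k^{2+\delta}$ determine $F$ modulo a subspace of relative dimension $O(k^{-\delta+\eps})$. With $k^{2-\delta}$ in place of $k^{2+\delta}$, the relative dimension tends to $1$.

Both theorems come from a result on the space $\Jc_{k,m}$ of Jacobi cusp forms. We write $a(\phi;D,r)$ for the coefficient of $e^{2\pi i(n\tau+rz)}$ in $\phi$, where $D=4mn-r^2$. We call $\phi\in\Jc_{k,m}$ \emph{proper} if it is orthogonal to all the forms $\psi(\tau,pz)$ with $p$ prime, $p^2\mid m$ and $\psi\in\Jc_{k,m/p^2}$.

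\begin{theorem}\label{jacobi}
Let $k\ge4$, $m\ge1$ and $\eps>0$.
\begin{enumerate}
\item A non-zero proper $\phi\in\Jc_{k,m}$ has $a(\phi;D,r)\neq0$ for some $D\ll_\eps km^{1+\eps}$ and some $r$ coprime to $m$.
\item Suppose also that $m\le k^B$, and that $a(\phi;D,r)=0$ whenever $D<D_0$, where $D_0\ge1$. If
$$X\ge C(\eps,B)\,(km)^{1+\eps}\,(k+m+km/D_0),$$
then $a(\phi;D,r)\ne0$ for some odd squarefree $D\in(X/\log X,X]$ and some $r$ coprime to $m$.
\item For $X\ge1$, the proper forms with $a(\phi;D,r)=0$ for all odd squarefree $D\le X$ and all $r$ coprime to $m$ make up a space of dimension $O_\eps((km)^2X^{\eps-1})$.
\end{enumerate}
\end{theorem}

The outline of the proof is Saha's. One passes to a Fourier--Jacobi coefficient, sieves a sum of squares of its coefficients, and controls the terms with $p^2\mid D$ by Hecke operators and Deligne's bound. Working with the theta components for which $(r,m)=1$ is an idea of B\"ocherer and Das \cite{bd}, and the qualitative form of Theorem~\ref{jacobi}(1) is due to Skoruppa and Zagier \cite{sz}.

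We add three things. First, we find a Fourier--Jacobi coefficient of index $m\ll k^{1+\eps}$ whose proper part is non-zero and has no coefficients with $D$ much smaller than $m$. Second, we replace the Rankin--Selberg asymptotic by a pointwise inequality that comes from a finite Heisenberg group and is uniform in $k$ and $m$. These two steps would give the exponent $4$, because the Hecke bound can be summed only over $p\ll X/(km)$. Third, we treat all larger primes together, through the Hilbert--Schmidt norm of a Gram matrix of Poincar\'e series. Formulas of Gross, Kohnen and Zagier \cite{gkz} reduce this to counting pairs of indefinite binary forms, in the spirit of Linnik's basic lemma.

\begin{remark}
Let $F$ be a Hecke eigenform that is not a Saito--Kurokawa lift. By Theorem~\ref{main}, it has a non-zero Bessel period for some class group character $\Lambda$ of an imaginary quadratic field of discriminant $O(k^{3+\eps})$. By Furusawa and Morimoto \cite{fm}, it follows that $L(\frac12,\pi_F\times\theta(\Lambda))\neq0$.
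\end{remark}

\section{Siegel cusp forms of degree 2}

Here we deduce Theorems~\ref{main} and~\ref{sharp} from Theorem~\ref{jacobi}.

\subsection{Notations}
We put $e(x)=e^{2\pi ix}$. The letters $p,q$ denote primes, and $\omega(n)$ is the number of primes dividing $n$. The number $\eps>0$ may change from line to line. Implied constants depend at most on $\eps$, and on $B$ and $\delta$ where these occur.

The coefficient $a(F,S)$ depends only on the $\SL_2(\Z)$-class of $S$. So $a(F,S|_L)$ makes sense for a sublattice $L\subset\Z^2$ of finite index, using any positively oriented basis of $L$. We need two classical facts about a non-zero cusp form $F$. Its weight is at least $10$ \cite{igusa}, and $a(F,S)\neq0$ for some $S$ with $\Tr(S)\ll k$ \cite[Ch.~I]{freitag}.

\subsection{The Fourier--Jacobi expansion}
The $m$-th Fourier--Jacobi coefficient of $F$ is the form $\phi_m\in\Jc_{k,m}$ with
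$$a(\phi_m;4mn-r^2,r)=a(F,[n,r,m]).$$
For any $\phi\in\Jc_{k,m}$, the coefficients are indexed by the pairs $(D,r)$ with $D>0$, $r\in\Z/2m\Z$ and $D\equiv-r^2\pmod{4m}$. For $p^2\mid m$, let $O_p$ be the orthogonal projection onto the forms $\psi(\tau,pz)$. As we recall in Section~\ref{prelim}, these projections commute, and
\begin{equation}\label{Op}
a(O_p\phi;D,r)=\frac{1_{p\mid r}}{p}\sum_{j\bmod p}a(\phi;D,r+2mj/p).
\end{equation}
The \emph{proper part} of $\phi$ is $\phi^*=\prod_{p^2\mid m}(1-O_p)\phi$. Let $s=s(m,r)$ be the product of the primes with $p^2\mid m$ and $p\mid r$. Then
\begin{equation}\label{star}
a(\phi^*;D,r)=\sum_{j\bmod s}a(\phi;D,r+2mj/s)\prod_{p\mid s}\Big(1_{p\mid j}-\frac1p\Big).
\end{equation}
In particular, $\phi$ and $\phi^*$ have the same coefficients when $(r,m)=1$.

\begin{lemma}\label{sieve}
Let $R$ be a positive integer, and exclude at most two residue classes modulo each odd prime $p\mid R$. Then every class modulo $4$ contains a positive integer $t\ll R^\eps$ lying in no excluded class.
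\end{lemma}
\begin{proof}
By inclusion and exclusion, at least $3^{-\omega(R)}T-3^{\omega(R)}$ of the first $T$ positive members of the class survive.
\end{proof}

Let $s$ be squarefree. For $u=(u_p)\in\prod_{p\mid s}\PP^1(\Z/p\Z)$, let $L_u\subset\Z^2$ be the lattice of vectors that reduce into the line $u_p$ for each $p\mid s$.

\begin{lemma}\label{short}
Let $S$ be a positive definite form with $S\not\equiv0\pmod{p^2}$ for all $p\nmid s$. Suppose that for each $p\mid s$ there are lines $u_p^0\ne u_p^1$ such that
\begin{equation}\label{alt}
\sum_{(i_p)\in\{0,1\}^{\omega(s)}}(-1)^{\sum i_p}\,a\big(F,S|_{L_{(u_p^{i_p})}}\big)\neq0.
\end{equation}
(For $s=1$ this says that $a(F,S)\ne0$.) Then $\phi_m^*\neq0$ for some $m\ll s^2\,\Tr(S)\,(sD(S))^\eps$.
\end{lemma}
\begin{proof}
Call a line modulo $p$ \emph{bad} if $S$ takes integer values on $\Z^2+\Z w/p$, where $w$ spans the line. If $S=[n_1,r_1,m_1]$ in a basis $(w',w)$, this means that $p^2\mid m_1$ and $p\mid r_1$, and so $p\mid D(S)$. Three bad lines can be spanned by vectors $w_1,w_2,w_1+w_2$. Then $S$ vanishes modulo $p^2$ at all three vectors, whence $S\equiv0\pmod{p^2}$. So for $p\nmid s$ there are at most two bad lines, and we forbid them. For $p\mid s$ we forbid $u_p^0$ and $u_p^1$.

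Take a basis $v_0,v_1$ of $\Z^2$ with entries in $\{0,1\}$ such that $v_0$ is not forbidden modulo $2$. Lemma~\ref{sieve} gives $t\ll(sD(S))^\eps$, divisible by $4$, such that $w=v_0+tv_1$ is not forbidden at any prime. Complete $w$ to a positively oriented basis $(w',w)$, in which $S=[n_1,r_1,m_1]$. Put $m=s^2m_1$, $r=sr_1$ and $D=s^2D(S)$. Then $m$ satisfies the stated bound, and $s(m,r)=s$.

Each lattice in \eqref{alt} is $\Z(w'+jw)+\Z sw$ for some $j\bmod s$, and its line modulo $p$ corresponds to $j\bmod p$. The associated coefficient of $F$ is $a(\phi_m;D,r+2mj/s)$. Replacing $\phi_m$ by $\phi_m^*$ changes this function of $j$ by a sum of functions, each independent of $j\bmod p$ for some $p\mid s$. The alternating sum kills such functions. Hence $\phi_m^*\ne0$.
\end{proof}

\begin{proposition}\label{index}
Let $F\neq0$. Then $\phi_m^*\ne0$ for some $m$, and the least such $m$ has the following properties.
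\begin{enumerate}
\item $m\ll k^{1+\eps}$.
\item If $a(\phi_m^*;D,r)\neq0$, then $m\ll D^{1+\eps}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $m_0\ll k$ with $\phi_{m_0}\ne0$. By induction on the index we can write $\phi_{m_0}(\tau,z)=\sum_{t^2\mid m_0}\psi_t(\tau,tz)$, with $\psi_t\in\Jc_{k,m_0/t^2}$ proper. Let $t$ be least with $\psi_t\ne0$, and put $m_1=m_0/t^2$. Suppose that $(r,m_1)=1$, $t'^2\mid m_0$ and $t'\mid tr$. Considering separately the primes that divide $m_1$ and those that do not, we see that $t'\mid t$. By the minimality of $t$,
\begin{equation}\label{isolate}
a(F,[n,tr,t^2m_1])=a(\psi_t;4m_1n-r^2,r)\qquad\text{if }(r,m_1)=1.
\end{equation}
By Theorem~\ref{jacobi}(1), this is non-zero for some such $(n,r)$ with $|r|\le m_1$ and $n\ll k^{1+\eps}$.

The right side of \eqref{isolate} is unchanged when $(n,r)$ is replaced by $(n_\lambda,r+2m_1\lambda)$, where $n_\lambda=n+r\lambda+m_1\lambda^2$. As $(r,m_1)=1$, the polynomial $n_\lambda$ has at most two roots modulo any prime, and $n_0,n_1,n_{-1}$ are not all divisible by $4$. By Lemma~\ref{sieve} there is $\lambda\ll k^\eps$ such that $n_\lambda$ is divisible neither by $4$ nor by an odd prime factor of $t$. The form $S=[n_\lambda,t(r+2m_1\lambda),t^2m_1]$ then has content $1$ or $2$, trace $O(k^{1+\eps})$, and $a(F,S)\neq0$. Lemma~\ref{short} with $s=1$ gives (1).

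For (2), put $s=s(m,r)$ and $S=[(D+r^2)/4m,\,r/s,\,m/s^2]$. By the definition of $s$, we have $S\not\equiv0\pmod{p^2}$ for $p\nmid s$. The coefficients on the right of \eqref{star} are the $a(F,S|_L)$ with $L=\Z(1,j)+\Z(0,s)$. Since
$$1_{p\mid j}-\frac1p=\frac1p\sum_{i\not\equiv0\bmod p}(1_{p\mid j}-1_{p\mid j-i}),$$
the sum \eqref{star} is a linear combination of sums of the shape \eqref{alt}, and one of these is non-zero. After a change of basis we may assume that $S$ is reduced, so that $\Tr(S)\le D(S)=D/s^2$. Now (2) follows from Lemma~\ref{short} and the minimality of $m$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{sharp}}
Let $F\ne0$, and let $m$ be as in Proposition~\ref{index}. Let $D_0$ be the least $D$ at which $\phi_m^*$ has a non-zero coefficient. Then $m\le k^B$ with $B$ absolute, and
$$km\ll k^{2+\eps},\qquad k+m+km/D_0\ll k^{1+\eps}.$$
The coefficients of $\phi_m^*$ with $(r,m)=1$ are coefficients of $F$. So Theorem~\ref{main} follows from Theorem~\ref{jacobi}(2). In the same way Theorem~\ref{sharp}(1) follows from Theorem~\ref{jacobi}(1), on taking $|r|\le m$.

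For Theorem~\ref{sharp}(2) we may assume that $X\ll k^4$, by Theorem~\ref{main}. By Proposition~\ref{index}, the linear map $F\mapsto(\phi_m^*)_{m\le M}$ is injective for some $M\ll k^{1+\eps}$. It sends the space in question into the product of the spaces in Theorem~\ref{jacobi}(3). Hence the dimension is $O(k^2M^3X^{\eps-1})=O(k^{5+\eps}/X)$. \qed

\begin{remark}
The obstacle to the exponent $2$ is the following. When $m$ is close to $k$, the Hecke bound removes the $D\le X$ that are divisible by $p^2$ with $p\ll X/k^2$. A Hilbert--Schmidt norm can succeed only for $p$ larger than about $k$, even with square-root cancellation in every matrix entry. These two ranges meet when $X$ is about $k^3$.
\end{remark}

\section{Jacobi cusp forms}

This section contains the proof of Theorem~\ref{jacobi}. We assume that $k\ge4$ and put $\nu=k-\frac32$.

\subsection{Notations and preliminaries}\label{prelim}
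Our reference for Jacobi forms is \cite{ez}. Let $\cF$ be the standard fundamental domain for $\SL_2(\Z)$, and write $y=\operatorname{Im}\tau$ and $d\mu$ for hyperbolic measure. For $x=(x_1,x_2)\in\mathbb R^2$ and an entire function $\theta$, put
$$([x]\theta)(z)=e\big(m(x_1^2\tau+2x_1z+x_1x_2)\big)\,\theta(z+x_1\tau+x_2).$$
Then
\begin{equation}\label{heis}
[x'][x]=e(m\det(x,x'))\,[x+x'].
\end{equation}
The space $\Theta_\tau$ of functions fixed by $[x]$ for all $x\in\Z^2$ has the basis $\theta_r=\sum_{\rho\equiv r\,(2m)}e(\rho^2\tau/4m+\rho z)$, with $r\bmod 2m$. We give it the norm
$$\Big\|\sum_rh_r\theta_r\Big\|_\tau^2=y^{k-1/2}\sum_r|h_r|^2.$$
This is a constant multiple of the integral of $y^{k-1}|\theta(z)|^2e^{-4\pi m(\operatorname{Im}z)^2/y}$ over $\C/(\Z\tau+\Z)$. For $x\in m^{-1}\Z^2$, the operator $[x]$ therefore acts unitarily on $\Theta_\tau$. It depends only on $x\bmod\Z^2$, and its adjoint is $[-x]$. For distinct $p,q\mid m$, the operators $[x]$ with $x\in p^{-1}\Z^2$ commute with those with $x\in q^{-1}\Z^2$.

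A form $\phi\in\Jc_{k,m}$ equals $\sum_rh_r(\tau)\theta_r$, where $h_r(\tau)=\sum_Da(\phi;D,r)e(D\tau/4m)$. The function $\|\phi\|_\tau$ is invariant under $\SL_2(\Z)$, and we put $\|\phi\|^2=\int_\cF\|\phi\|_\tau^2\,d\mu$. For $\gamma\in\SL_2(\Z)$ we have $([x]\phi)|_{k,m}\gamma=[x\gamma]\phi$.

If $p^2\mid m$, then by \eqref{heis} the map $x\mapsto[x]$ is a representation of $p^{-1}\Z^2/\Z^2$. Its average is an orthogonal projection that commutes with $\SL_2(\Z)$, and the Jacobi forms it fixes are the $\psi(\tau,pz)$. This average is $O_p$, and \eqref{Op} follows. We call $\theta\in\Theta_\tau$ proper if every $O_p$ kills it.

For a primitive vector $\xi\in\Z^2$ and a squarefree $d\mid m$, define the orthogonal projections
$$Q_{d,\xi}=\frac1d\sum_{j\bmod d}[j\xi/d]=\prod_{p\mid d}Q_{p,\xi},\qquad Q_\xi=\prod_{p\mid m}(1-Q_{p,\xi}).$$
The first depends only on the image of $\xi$ in $\PP^1(\Z/d\Z)$. The projection $Q=Q_{(0,1)}$ keeps exactly the terms with $(r,m)=1$. If $\gamma\in\SL_2(\Z)$ has bottom row $\xi$, then
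\begin{equation}\label{move}
\|Q\phi\|_{\gamma\tau}=\|Q_\xi\phi\|_\tau.
\end{equation}

We normalize the Fourier coefficients by
$$\ta(\phi;D,r)=\Gamma(\nu)^{1/2}(\pi D/m)^{-\nu/2}a(\phi;D,r),$$
and we put
$$\beta(m)=\prod_{p\mid m}\frac{p-1}{p+1}\gg(\log\log16m)^{-2}.$$
We shall also use the elementary bound, valid for all integers $a,t$ and $n\ge1$,
\begin{equation}\label{roots}
\#\{x\bmod n:\ ax^2\equiv t \pmod n\}\ll n^\eps(t,n).
\end{equation}

\subsection{Two lemmas on primitive vectors}
For $\tau\in\cF$ and $T\ge1$, let $\Xi(\tau,T)$ be the set of primitive $\xi\in\Z^2$, up to sign, with $|\xi_1\tau+\xi_2|^2\le Ty$. These are the bottom rows of the $\gamma$ with $\operatorname{Im}\gamma\tau\ge1/T$.

\begin{lemma}\label{count}
We have $\#\Xi(\tau,T)\ll T$. For $d$ squarefree, the number of $\xi\in\Xi(\tau,T)$ with a given image $u\in\PP^1(\Z/d\Z)$ is
$$\frac{3T}{\pi\prod_{p\mid d}(p+1)}+O\big(\sqrt{Ty}\,\log2T\big),$$
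with an absolute implied constant.
\end{lemma}
\begin{proof}
The ellipse has area $\pi T$. If it contains two independent lattice vectors, it contains $O(T)$ lattice points. Otherwise $\#\Xi\le1$. This proves the first claim, and also the second when $y>T$.

Let $y\le T$. For $j$ squarefree, the lattice $L_u\cap j\Z^2$ has index $j^2d/(d,j)$, and its non-zero vectors satisfy $|\xi_1\tau+\xi_2|\ge j$. So it has $\pi T(d,j)/(j^2d)+O(\sqrt{Ty}/j)$ non-zero points in the ellipse. Multiply by the M\"obius function, sum over $j\le\sqrt{Ty}$, and divide by $2$.
\end{proof}

\begin{lemma}\label{pointwise}
If $\theta\in\Theta_\tau$ is proper, then
$$\sum_{\xi\in\Xi(\tau,T)}\|Q_\xi\theta\|_\tau^2\ge\Big(\frac3\pi\beta(m)T-O\big(3^{\omega(m)}\sqrt{Ty}\,\log2T\big)\Big)\|\theta\|_\tau^2.$$
\end{lemma}
\begin{proof}
For $p\mid m$, put
$$A_p=\sum_{u\in\PP^1(\Z/p\Z)}Q_{p,u}=1+W_p,\qquad\text{where }W_p=\frac1p\sum_{x\in p^{-1}\Z^2/\Z^2}[x].$$
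The $A_p$ are self-adjoint, commute, and preserve the proper subspace. If $p^2\mid m$, then $W_p=pO_p$ vanishes on that subspace. If $p^2\nmid m$, then \eqref{heis} gives
$$W_p^2=p^{-2}\sum_w[w]\sum_xe(m\det(x,w))=1.$$
So $0\le A_p\le2$ on the proper subspace in both cases.

Now expand $\|Q_\xi\theta\|_\tau^2=\sum_d(-1)^{\omega(d)}\langle Q_{d,\xi}\theta,\theta\rangle$ over the squarefree $d\mid m$. For each $d$, sort the $\xi$ by their image $u\in\PP^1(\Z/d\Z)$ and apply Lemma~\ref{count}. Since $\sum_uQ_{d,u}=\prod_{p\mid d}A_p$, the main terms add up to
$$\frac{3T}\pi\Big\langle\prod_{p\mid m}\Big(1-\frac{A_p}{p+1}\Big)\theta,\theta\Big\rangle\ge\frac{3T}\pi\beta(m)\|\theta\|_\tau^2.$$
The numbers $\langle Q_{d,u}\theta,\theta\rangle$ are non-negative, and their sum over $u$ is at most $2^{\omega(d)}\|\theta\|_\tau^2$. Summing over $d$ gives the error term.
\end{proof}

\subsection{Sums of squares of Fourier coefficients}
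For $T\ge1$, put
$$w_T(D)=\frac1{\Gamma(\nu)}\int_{\pi D/(mT)}^\infty t^{\nu-1}e^{-t}\,dt\le1.$$
The gamma distribution has mean and variance $\nu$. Hence
\begin{equation}\label{weight}
w_T(D)\ll(kmT/D)^2,\qquad\text{and}\qquad w_T(D)\gg1\ \text{ for }D\le kmT/12.
\end{equation}
Integrating $\|Q\phi\|_\tau^2$ over $0\le\operatorname{Re}\tau<1$, $y\ge1/T$, and folding by means of \eqref{move}, we get
\begin{equation}\label{unfold}
\sum_{(r,m)=1}|\ta(\phi;D,r)|^2w_T(D)=\int_\cF\sum_{\xi\in\Xi(\tau,T)}\|Q_\xi\phi\|_\tau^2\,d\mu.
\end{equation}
Here and below such sums run over the pairs $(D,r)$.

\begin{proposition}\label{upper}
For $\phi\in\Jc_{k,m}$ and $Y>0$,
$$\sum_{D\le Y}|\ta(\phi;D,r)|^2\ll\Big(1+\frac Y{km}\Big)\|\phi\|^2.$$
\end{proposition}
\begin{proof}
Identity \eqref{unfold} also holds without the projections and the condition on $r$. Take $T=1+12Y/(km)$, and use \eqref{weight} and $\#\Xi\ll T$.
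\end{proof}

\begin{proposition}\label{lower}
Let $\phi$ be proper, with $\|\phi\|=1$ and $a(\phi;D,r)=0$ for $D<D_0$. Then
$$\sum_{(r,m)=1}|\ta(\phi;D,r)|^2w_T(D)\ge\frac3\pi\beta(m)T-O\Big(3^{\omega(m)}\sqrt{T(1+km/D_0)}\,\log2T\Big).$$
\end{proposition}
\begin{proof}
By \eqref{unfold}, Lemma~\ref{pointwise} and Cauchy--Schwarz, it suffices to show that $\int_\cF y\|\phi\|_\tau^2\,d\mu\ll1+km/D_0$. Only the strip $y\ge1$ matters. For $\alpha>0$, integration by parts gives
$$\alpha\int_1^\infty(y-1)y^{\nu-1}e^{-\alpha y}\,dy\le\nu\int_1^\infty y^{\nu-1}e^{-\alpha y}\,dy.$$
Apply this to each term of Parseval's identity, with $\alpha=\pi D/m\ge\pi D_0/m$.
\end{proof}

\subsection{Hecke operators and small square factors}
For $p\nmid m$, the normalized Hecke operator $T_p$ on $\Jc_{k,m}$ is self-adjoint and satisfies \cite[\S4]{ez}
\begin{equation}\label{hecke}
\ta(T_p\phi;D,r)=\ta(\phi;p^2D,pr)+\Big(\frac{-D}p\Big)\frac{\ta(\phi;D,r)}{\sqrt p}+\ta(\phi;D',r').
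\end{equation}
Here $(D',r')$ is the pair with $(p^2D',pr')=(D,r)$, and the last term is omitted if there is no such pair. By Skoruppa and Zagier \cite{sz}, $\Jc_{k,m}$ embeds as a Hecke module into $S_{2k-2}(\Gamma_0(m))$. So Deligne's bound gives $\|T_p\|\le2$.

\begin{lemma}\label{oneprime}
Let $m$ be even, $p\nmid m$ and $\|\phi\|=1$. With an absolute constant $C_1$, we have
$$\sum_{\substack{D\le Y\\ p^2\mid D}}|\ta(\phi;D,r)|^2\ll1+\frac Y{kmp^2},\qquad\sum_{p^2\mid D}|\ta(\phi;D,r)|^2w_T(D)\le C_1\Big(1+\frac T{p^2}\Big).$$
\end{lemma}
\begin{proof}
The pairs with $p^2\mid D$ are the $(p^2D',pr')$. So the first bound follows from \eqref{hecke} and Proposition~\ref{upper}, applied to $\phi$ and $T_p\phi$. The second follows from the first and \eqref{weight} by dyadic summation.
\end{proof}

Call $m$ \emph{saturated} if it is even and $C_1\sum_{p\nmid m}p^{-2}\le\beta(m)/2$. We dispose of the smallest primes by putting them into the index.

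\begin{lemma}\label{raise}
For every $m$ there are an integer $\ell\ll m^\eps$, with $m\ell$ saturated, and an injective linear map $V:\Jc_{k,m}\to\Jc_{k,m\ell}$ with the following properties. It preserves properness, it preserves the vanishing of all coefficients with $D<D_0$, and $a(V\phi;D,r)=a(\phi;D,r)$ when $(r,m\ell)=1$.
\end{lemma}
\begin{proof}
Let $\ell$ be the product of the primes $p\le z$ not dividing $m$, where $z=z_0\sqrt{\log3m}$. Then $\ell\le4^z\ll m^\eps$ and $\beta(m\ell)\gg(\log z)^{-2}$, while $\sum_{p>z}p^{-2}\ll1/z$. So $m\ell$ is saturated if the absolute constant $z_0$ is large enough.

Let $V$ be the composite of the operators $V_p$ of \cite[\S4]{ez} for $p\mid\ell$. They are given by
$$a(V_p\phi;D,r)=a(\phi;D,r)+p^{k-1}a(\phi;D/p^2,r/p),$$
where the last term occurs only if $(D/p^2,r/p)$ is an integral pair indexing a coefficient of $\phi$. By \eqref{Op}, $V_p$ commutes with $O_q$ for $q^2\mid m$. This gives everything except injectivity.

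If $V_p\phi=0$, then $\ta(\phi;p^{2j}D,p^jr)=(-\sqrt p)^j\,\ta(\phi;D,r)$ for all $j$. For an eigenform of $T_p$, the recurrence \eqref{hecke} and the bound $\|T_p\|\le2$ show that the left side grows at most linearly in $j$. By linearity the same holds for $\phi$. Hence $\phi=0$.
\end{proof}

Given $X$, we now put
$$Z=\frac X{km}.$$
Let $\cB$ be the set of pairs with $D\le X$ and $(r,m)=1$ such that $D$ is not squarefree, but is not divisible by $p^2$ for any $p\le100Z$.

\begin{proposition}\label{key}
Let $\delta>0$, and let $X$ be large in terms of $\delta$. Let $m$ be saturated, and let $\phi$ be as in Proposition~\ref{lower}, with $1+km/D_0\le ZX^{-\delta}$. Suppose that $a(\phi;D,r)=0$ for all squarefree $D\in(X/\log X,X]$ and all $r$ coprime to $m$. Then
$$\sum_{(D,r)\in\cB}|\ta(\phi;D,r)|^2\ge\frac Z{\log X}.$$
\end{proposition}
\begin{proof}
Apply Proposition~\ref{lower} with $T=Z/\sqrt{\log X}$. Since $m\le X$, the error term is $O(Z/\log X)$. By Proposition~\ref{upper} and \eqref{weight}, the terms with $D\le X/\log X$ or $D>X$ also contribute $O(Z/\log X)$.

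Every $D$ in the sum is coprime to $m$. By Lemma~\ref{oneprime}, the terms divisible by $p^2$ for some $p\le100Z$ therefore contribute at most
$$C_1\sum_{p\le100Z,\ p\nmid m}\Big(1+\frac T{p^2}\Big)\le\frac12\beta(m)T+O\Big(\frac Z{\log X}\Big).$$
The remaining non-zero terms belong to $\cB$. Their sum is at least $(\frac3\pi-\frac12)\beta(m)T-O(Z/\log X)$, and $\beta(m)\gg(\log\log X)^{-2}$.
\end{proof}

\subsection{Poincar\'e series and large square factors}
We now bound the same sum from above.

\begin{proposition}\label{large}
Let $m\le k^B$ be even, and suppose that $Z\ge k+m$. Then for all $\phi\in\Jc_{k,m}$,
$$\sum_{(D,r)\in\cB}|\ta(\phi;D,r)|^2\ll X^\eps\sqrt{Z(k+m)}\,\|\phi\|^2.$$
\end{proposition}

The proof needs two formulas from \cite{gkz} and a counting lemma. For $D=4mn-r^2>0$ and $D'=4mn'-r'^2>0$, put
\begin{align*}
H_c(n,r;n',r')&=c^{-3/2}e\Big(\frac{rr'}{2mc}\Big)\sum_{\substack{\rho,\lambda\bmod c\\(\rho,c)=1}}e\Big(\frac{(m\lambda^2+r\lambda+n)\bar\rho+n'\rho+r'\lambda}c\Big),\\
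E(D,r;D',r')&=m^{-1/2}\sum_{c\ge1}H_c(n,r;n',r')\,J_\nu\Big(\frac{\pi\sqrt{DD'}}{mc}\Big).
\end{align*}

\begin{theorem}[Gross--Kohnen--Zagier]\label{GKZ}\leavevmode
\begin{enumerate}
\item As $f$ runs over an orthonormal basis of $\Jc_{k,m}$, the sum $\sum_f\overline{\ta(f;D,r)}\,\ta(f;D',r')$ is an absolute constant times
$$\sum_\pm(\pm1)^k\Big(1_{(D,r)=(D',\pm r')}+\iota_k\pi\sqrt2\,E(D,r;D',\pm r')\Big),$$
where $\iota_k$ is a fourth root of unity depending only on $k$.
\item If $-D$ is a fundamental discriminant and $(N,c)=1$, then
$$H_c(N^2n,Nr;n',r')=c^{-1/2}\sum_b\chi_c(b)\,e\Big(\frac{Nb}{2mc}\Big).$$
The sum is over $b\bmod2mc$ with $b\equiv rr'\pmod{2m}$ and $b^2\equiv DD'\pmod{4mc}$. The number $\chi_c(b)\in\{0,\pm1\}$ is a value of a genus character and does not depend on $N$.
\end{enumerate}
\end{theorem}

Part (1) is the Fourier expansion of the Poincar\'e series \cite[\S II.2]{gkz} in our normalization. Part (2) is the coprime case of the Lemma in \cite[\S II.3]{gkz}.

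Let $P_l$ be the Legendre polynomial of degree $l=k-2$. For $\Delta>0$ and $b^2\equiv\Delta\pmod{4mc}$, define
$$f_{\Delta,c,b}(u)=P_l\Big(\frac{2mcu-b}{\sqrt\Delta}\Big)\quad\text{on}\quad\Big[\frac{b-\sqrt\Delta}{2mc},\frac{b+\sqrt\Delta}{2mc}\Big],$$
and extend it by zero. In $L^2(\mathbb R)$ we have
\begin{equation}\label{norm}
\|f_{\Delta,c,b}\|^2=\frac{\sqrt\Delta}{(2l+1)mc}.
\end{equation}

\begin{lemma}\label{pairs}
Let $m$ be even, $1\le Y<m/2$ and $K\ge\frac12$. Consider the tuples $(\Delta,c,b,c',b')$ with $1\le\Delta\le Y^2$, $(\Delta,m)=1$, $K<c,c'\le2K$ and
$$b^2\equiv\Delta\ (4mc),\qquad b'^2\equiv\Delta\ (4mc'),\qquad b\equiv b'\ (2m),$$
taken modulo the translation $(b,b')\mapsto(b+2mc,b'+2mc')$. Summing over these tuples, we have
$$\sum\Delta^{-1/2}\,|\langle f_{\Delta,c,b},f_{\Delta,c',b'}\rangle|\ll(mK)^\eps\frac{Y^2}{km}\Big(1+\frac Kk+\frac Km\Big).$$
\end{lemma}
\begin{proof}
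Write $\Delta=b^2-4mcn=b'^2-4mc'n'$, and put
$$g=c-c',\quad h=\frac{b-b'}{2m},\quad j=n-n',\quad t=mh^2-gj,\quad v=bc'-b'c.$$
Then $v=2mhc-gb$, and a direct calculation gives
\begin{equation}\label{ids}
hb-jc-gn=t,\qquad v^2=\Delta g^2+4mtcc'.
\end{equation}
We may assume that the two supports meet. This means that $|v|\le\sqrt\Delta(c+c')$, which implies $|t|\le2Y^2/m$.

Suppose first that $t=0$. Then $v=\pm g\sqrt\Delta$, so the two intervals have the same left endpoint or the same right endpoint. By symmetry assume that $c'\le c$. Then the first interval lies inside the second. Since $P_l$ is orthogonal to the polynomials of lower degree, a comparison of leading coefficients gives
$$\langle f_{\Delta,c,b},f_{\Delta,c',b'}\rangle=(c'/c)^l\,\|f_{\Delta,c,b}\|^2.$$
Given $(\Delta,c,b)$ and $c'$, there are at most two choices for $b'$. Also $\sum_{c'\le c}(c'/c)^l\ll1+K/k$. By \eqref{roots}, and since $(\Delta,4mc)=(\Delta,c)$, there are $O((mK)^\eps Y^2K)$ triples $(\Delta,c,b\bmod2mc)$. By \eqref{norm}, the contribution of $t=0$ is within the stated bound.

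Now let $t\neq0$. Then $g\ne0$, because $|t|<m$. By \eqref{norm}, each tuple contributes $O(1/(kmK))$, so it remains to count the tuples. The translation sends $h$ to $h+g$, so we may assume that $0\le h<|g|$. By \eqref{ids}, a tuple is determined by $(t,g,h,c,b)$.

Fix $(t,g,h,c)$. The second identity in \eqref{ids} confines $v^2$ to an interval of length $Y^2g^2$, and hence confines $b$ to two intervals of length $Y$. The first identity fixes $b$ modulo $g/(g,h)$. So there are $O(1+Y(g,h)/|g|)$ values of $b$.

Next, $h$ solves $mh^2\equiv t\pmod g$. If $(g,h)=d$, then $d\mid t$ and $md(h/d)^2\equiv t/d\pmod{g/d}$. By \eqref{roots} this has $O(|g|^\eps(g,t)/d)$ solutions. Thus $\sum_h(g,h)\ll|g|^\eps(g,t)$, and the number of tuples is
$$\ll K^{1+\eps}\sum_{0<|t|\le2Y^2/m}\ \sum_{0<|g|\le K}(g,t)\Big(1+\frac Y{|g|}\Big)\ll(mK)^\eps\frac{Y^2}mK(K+Y).$$
Since $Y<m$, this finishes the proof.
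\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
We have $km\le Z^2$, so $X\le Z^3$. Each element of $\cB$ is therefore $(p^2d,pr)$ with $p>100Z$, $d<Z$ and $(r,m)=1$. By the definition of $\cB$, the odd number $d$ is squarefree, so $-d$ is fundamental. If $\cB$ is not empty, then $Z^2\le X$, and so $X\le(km)^2\le k^{2B+2}$.

It suffices to treat one range $P<p\le2P$ with $P\ge100Z$. Put $Y=X/P^2$. Then $Y\le10^{-4}km/Z<m/2$, and we may assume that $Y\ge1$. Let $I$ be the set of all pairs $(p^2d,pr)$ with $p$ in this range, $d\le Y$ squarefree and $(r,m)=1$. The sum of $|\ta(\phi;\cdot)|^2$ over $I$ is at most $\|\phi\|^2$ times the operator norm of the $I\times I$ Gram matrix in Theorem~\ref{GKZ}(1). As $I$ is stable under $r\mapsto-r$, that norm is $O(1+\|E\|_{\rm HS})$, where $E$ is viewed as an $I\times I$ matrix. So we must prove that
\begin{equation}\label{goal}
\|E\|_{\rm HS}^2\ll X^\eps Z(k+m).
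\end{equation}

We have $|H_c|\le c^{1/2}$ and $|J_\nu(x)|\le(3x/2\nu)^\nu$, and the argument of the Bessel function is at most $4\pi kZ/c$. So the terms with $c>100Z$ contribute $O(2^{-k}Z^{3/2})$ to each entry. As $X\le k^{2B+2}$, they contribute $O(1)$ to $\|E\|_{\rm HS}$. Let $E_0$ be the part with $c\le100Z$.

Fix $(d,r)$ and $(d',r')$, with $d=4mn-r^2$ and $d'=4mn'-r'^2$, and put $\Delta=dd'$. For $p,q\in(P,2P]$, the number $N=pq$ is coprime to every $c\le100Z$. The substitution $(\rho,\lambda)\mapsto(\bar q^2\rho,\bar q\lambda)$ gives
$$H_c(p^2n,pr;q^2n',qr')=H_c(N^2n,Nr;n',r'),$$
so Theorem~\ref{GKZ}(2) applies. The classical formula
$$J_{l+1/2}(x)=(-i)^l\sqrt{\frac x{2\pi}}\int_{-1}^1e^{ixu}P_l(u)\,du$$
shows that
$$\frac1{\sqrt{mc}}\,e\Big(\frac{Nb}{2mc}\Big)J_\nu\Big(\frac{\pi N\sqrt\Delta}{mc}\Big)=(-i)^l\frac{\sqrt{2N}}{\Delta^{1/4}}\int_{\mathbb R}f_{\Delta,c,b}(u)e(Nu)\,du.$$
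Therefore
$$E_0(p^2d,pr;q^2d',qr')=(-i)^l\frac{\sqrt{2N}}{\Delta^{1/4}}\int_0^1\Phi(u)e(Nu)\,du,$$
where $\Phi=\sum_{c\le100Z}\sum_b\chi_c(b)f_{\Delta,c,b}$. Here $b$ runs over all integers satisfying the congruences in Theorem~\ref{GKZ}(2). The function $\Phi$ has period $1$ and does not depend on $p$ and $q$.

Each $N$ comes from at most two pairs $(p,q)$, so Bessel's inequality gives
$$\sum_{p,q}|E_0(p^2d,pr;q^2d',qr')|^2\ll P^2\Delta^{-1/2}\int_0^1|\Phi(u)|^2\,du.$$
Split the sum over $c$ into dyadic ranges, apply Cauchy--Schwarz, and expand the square in each range. By the divisor bound and \eqref{roots}, each $\Delta$ comes from $O(X^\eps)$ choices of $(d,r,d',r')$. So Lemma~\ref{pairs} yields
$$\|E_0\|_{\rm HS}^2\ll X^\eps\frac{P^2Y^2}{km}\Big(\frac Zk+\frac Zm\Big)=X^\eps\,\frac{YZ}{km}\,Z(k+m).$$
Since $YZ\le km$, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{jacobi}}
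We may assume that $\eps\le1$.

(1) Put $\kappa=k-\frac12$, and let
$$G(\tau)=\sum_r|h_r(\tau)|^2=y^{-\kappa}\|\phi\|_\tau^2,\qquad G_1(\tau)=\sum_{(r,m)=1}|h_r(\tau)|^2.$$
The function $G$ is subharmonic, has period $1$, and tends to $0$ at $i\infty$. So its maximum on $\cF$ is attained at a point $\tau_0$ with $\operatorname{Im}\tau_0\le1$. Scale $\phi$ so that $G(\tau_0)=1$.

Let $T$ be a large constant times $(3^{\omega(m)}/\beta(m))^3$, so that $T\ll m^\eps$. By Lemmas~\ref{count} and~\ref{pointwise}, some $\xi\in\Xi(\tau_0,T)$ has $\|Q_\xi\phi\|_{\tau_0}^2\gg\beta(m)\|\phi\|_{\tau_0}^2$. By \eqref{move}, there is then a point $\tau_1$ with $1/T\le\operatorname{Im}\tau_1\le\operatorname{Im}\tau_0$ and $G_1(\tau_1)\gg\beta(m)$.

A point on the line $y=1/(2T)$ is equivalent to a point of $\cF$ of height at most $2T$. So $G_1\le G\le(2T)^{2\kappa}$ on this line. Let $D_1$ be the least $D$ with $a(\phi;D,r)\neq0$ for some $r$ coprime to $m$. The function $G_1(\tau)e^{\pi D_1y/m}$ is subharmonic, periodic and bounded above the line. The maximum principle gives
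$$\beta(m)\ll G_1(\tau_1)\le(2T)^{2\kappa}e^{-\pi D_1/(2mT)}.$$
Hence $D_1\ll km^{1+\eps}$.

(2) By Lemma~\ref{raise}, after changing $\eps$ and $B$, we may assume that $m$ is saturated. Then $(r,m)=1$ forces $D$ to be odd. Put $R=k+m+km/D_0$, so that $R\le3km$. If $C(\eps,B)\ge3$, the hypothesis gives $Z\ge R^{1+\eps/2}$. In particular $X\le Z^3$, and so
$$R\le Z^{1-\eps/3}\le ZX^{-\eps/9}.$$
If the conclusion were false, Propositions~\ref{key} and~\ref{large} would give
$$Z/\log X\ll X^{\eps/36}\sqrt{ZR}\le ZX^{-\eps/36}.$$
This is impossible once $C(\eps,B)$ is large.

(3) Since $\dim\Jc_{k,m}\ll km$ \cite{ez}, we may assume that $X$ is large and that $km\le X^{1-\eps}$. Take $\ell$ and $V$ from Lemma~\ref{raise}, so that $\ell\le X^{\eps/4}$. Put
$$m'=m\ell,\qquad Z=\frac X{km'},\qquad\delta=\frac\eps4,\qquad D_0=\frac{2km'X^\delta}Z,$$
and define $\cB$ with respect to $m'$. Then $1+km'/D_0\le ZX^{-\delta}$.

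Let $U$ be the space in question, and let $U_0\subset U$ be the subspace on which all coefficients with $D<D_0$ vanish. By \eqref{roots},
$$\dim U-\dim U_0\ll X^{\eps/8}D_0\ll(km)^2X^{\eps-1}.$$
Proposition~\ref{key} applies to every unit vector of $VU_0$. If $(D,r)\in\cB$, then $p^2\mid D$ for some $p>100Z$ not dividing $m'$. By the first bound of Lemma~\ref{oneprime}, the functional $\ta(\,\cdot\,;D,r)$ has norm $O(1)$. Summing Proposition~\ref{key} over an orthonormal basis of $VU_0$, and using \eqref{roots}, we get
$$\frac Z{\log X}\dim U_0\ll\#\cB\ll X^{\eps/8}\sum_{p>100Z}\frac X{p^2}\ll X^{\eps/8}km'.$$
Thus $\dim U_0\ll(km)^2X^{\eps-1}$ as well. \qed

\end{document}
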